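\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newenvironment{pf}{\noindent{\it Proof:}\ }{\hfill$\square$\medskip}

\begin{document}

\title{{\bf Solving $x^4+3y^2=z^n$, and $x^4+dy^2=z^p$ uniformly in $d$, via descent over real cyclotomic fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $x^4+3y^2=z^n$ has no non-trivial primitive solution for any integer $n\ge4$. This range is best possible. We also prove a result that is uniform in $d$. Let $p\ge11$ be a prime such that $2$ is inert in $\Q(\zeta_p)^+$ and $\Q(\zeta_p)$ has odd class number. If $x^4+dy^2=z^p$, with $d>0$ square-free, has a non-trivial primitive solution with $z$ odd, then $p$ divides the class number of $\Q(\sqrt{-d})$. The main tool is an explicit descent that repeatedly halves a point on an elliptic curve over a real cyclotomic field.
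\end{abstract}

\section{Introduction}

A generalized Fermat equation with fixed exponents, whose reciprocals add up to less than $1$, has finitely many primitive solutions \cite{dg}. No general way of finding them is known. Here we consider the family
\begin{equation}\label{eq}
x^4+dy^2=z^n,
\end{equation}
where $d$ is a positive square-free integer. A solution in integers is primitive if $(x,y,z)=1$, and non-trivial if $xyz\ne0$.

Ellenberg \cite{el} used $\Q$-curves to treat $d=1$ for large prime exponents. Dieulefait and Jim\'enez Urroz \cite{dj} then excluded the prime exponents $p>349$ for $d=2$ and $p>131$ for $d=3$. Bennett, Ellenberg and Ng \cite{ben} completed the cases $d=1,2$ for all $n\ge4$. For $d=3$, the bound recorded in the survey \cite{rg} is still $p>131$. Our first result completes this case.

\begin{thm}\label{main}
For every integer $n\ge4$, the equation $x^4+3y^2=z^n$ has no non-trivial primitive solution.
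\end{thm}

The range cannot be enlarged, since $35^4+3\cdot13464^2=817^3$.

Other coefficients have been studied by Pacetti and Villagra Torcomian \cite{pv}, who treat $d=5,6,7$, and by the same authors with Golfieri Madriaga \cite{gpv}, who treat a family of primes $d$. Those results require the exponent to exceed a bound depending on $d$. In our second result the exponent is fixed first, and the conclusion holds for all $d$ at once.

\begin{thm}\label{unif}
Let $p\ge11$ be a prime such that $-1$ and $2$ generate $(\Z/p\Z)^*$ and the class number of $\Q(\zeta_p)$ is odd. Let $d>0$ be any square-free integer such that $p$ does not divide the class number of $\Q(\sqrt{-d})$. Then $x^4+dy^2=z^p$ has no non-trivial primitive solution with $z$ odd. If $d\not\equiv7\pmod8$, it has no non-trivial primitive solution at all.
\end{thm}

By the tables in \cite{wa}, the primes below $150$ to which this applies are
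$$
11,13,19,23,37,47,53,59,61,67,71,79,83,101,103,107,131,139,149.
$$
The condition on $d$ cannot be dropped, as one sees by writing $3^p-1=dy^2$. The conclusion is also false for $p=5$, because $1+2\cdot11^2=3^5$. The two arithmetic conditions on $p$ come from the method. We have not been able to remove them, and we do not know that infinitely many primes satisfy them.

The idea is as follows. Factoring (\ref{eq}) over $\Q(\sqrt{-d})$ and then over $F=\Q(\zeta_n)^+$ gives a point on an elliptic curve over $F$ which is $2$-adically close to the origin. If $F$ has odd narrow class number and a single prime above $2$, a point that is close enough can be halved in $F$. We halve as often as possible, and the last point obtained yields a quadratic extension of $F$ that cannot exist. The trivial solutions, which are the main obstacle in the modular method, correspond to the origin itself and do no harm.

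This is a case of the Selmer group Chabauty method of Poonen and Stoll \cite{ps}, \cite{st}, in the setting of elliptic curve Chabauty \cite{br}. Our contribution is to carry it out uniformly in $p$ and $d$, and by hand. The factorization over $F$ is the one used by Bremner and Tzanakis \cite{bt} for squares in Lucas sequences; for an approach to such questions through Jacobi symbols see \cite{ro}. The halving formula and the passage from a quartic to a cubic are classical, and we use them in Carlson's symmetric form \cite{ca}. Similar hypotheses on a number field appear in the work of Freitas, Kraus and Siksek \cite{fks} on Fermat's equation.

In Theorem \ref{main}, the descent settles $n=5,6,7,9,11,13$. For primes $p\ge17$ no new idea is needed: we combine \cite{dj} and \cite{el} with a non-vanishing result of Koutsianas \cite{ko} and a remark on parity. Section 2 sets up the descent, and Sections 3 and 4 prove Theorems \ref{unif} and \ref{main}. A lemma on traces is postponed to Section 5.

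\section{Descent by halving}

In this section $F$ is a totally real field of odd narrow class number in which $2$ is inert. Let $\OO$ be its ring of integers and $\widehat F$ its completion at $2$. Congruences modulo powers of $2$ are taken in the ring of integers $\widehat\OO$ of $\widehat F$, and $\Tr$ is the trace from $\OO/2\OO$ to $\mathbb F_2$. We write $a\sim b$ when $a/b$ is a square in $F$.

Recall that an element congruent to $1$ modulo $2^j$, with $j\ge3$, has a square root in $\widehat F$ congruent to $1$ modulo $2^{j-1}$. For $b\in\widehat\OO$, the extension $\widehat F(\sqrt{1+4b})/\widehat F$ is unramified, and it is trivial exactly when $\Tr b=0$. Call $a\in F^*$ {\it primary} if it lies in $(1+4\widehat\OO)\widehat F^{*2}$. Since $F$ has no quadratic extension unramified at all finite primes,
\begin{equation}\label{sq}
\text{a primary element with even valuation at all odd primes is a square.}
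\end{equation}

By a {\it triple} we mean three distinct elements $X_1,X_2,X_3$ of $F^*$ whose product is a square in $F$. Its {\it differences} are $c_{ij}=X_i-X_j$. Thus a triple gives a point on $Y^2=X(X-c_{12})(X-c_{13})$. At each real place the largest entry of a triple is positive. A triple has {\it depth} $e$ if
$$
4^eX_i\equiv1\pmod2\qquad(i=1,2,3).
$$
In that case, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{class}
X_i\sim X_j/X_k=1+4^ec_{jk}\,\theta_k,\qquad\text{with }\theta_k\equiv1\pmod 2.
\end{equation}

\begin{lem}\label{half}
Suppose that a triple of depth $e$ consists of squares, and that $4^ec_{ij}\equiv0\pmod8$ for all $i,j$. Then there is a triple of depth $e-1$ with the same differences.
\end{lem}

\begin{pf}
Write $X_i=r_i^2$. As $(r_i/r_1)^2\equiv1\pmod8$, we may choose the signs so that $r_i/r_1\equiv1\pmod4$. Also $2^er_1\equiv1\pmod2$, and hence $2^{e-1}(r_i+r_j)\equiv1\pmod2$. The elements
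$$
X_i'=(r_i+r_j)(r_i+r_k)=X_i+r_1r_2+r_1r_3+r_2r_3
$$
form the required triple.
\end{pf}

\begin{lem}\label{odd}
Consider a triple and an odd prime $\qq$ of $F$.
\begin{itemize}
\item[(a)] If $c_{ij}$ and $c_{ik}$ have the same even valuation at $\qq$, then $\ord_\qq X_i$ is even.
\item[(b)] Suppose that all the differences have valuation $1$ at $\qq$. Then either all the entries are squares in $F_\qq$, or there is an $i$ such that $\ord_\qq X_i$ is even and $X_j/c_{ji}$ is a square in $F_\qq$ for both $j\ne i$.
\end{itemize}
\end{lem}

\begin{pf}
(a) Let $2a$ be the common valuation. If $\ord_\qq X_i<2a$, the three entries have the same valuation. If $\ord_\qq X_i>2a$, the other two have valuation $2a$. In both cases the claim follows because the product is a square.

(b) If some entry has valuation at most $0$, all the quotients $X_j/X_k$ are $1$ modulo $\qq$, and the first alternative holds. Otherwise all valuations are positive. Their sum is even, so some $X_i$ has valuation at least $2$. Then $X_j/c_{ji}\equiv1\pmod\qq$ for $j\ne i$, and the second alternative holds.
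\end{pf}

\section{The diophantine equation $x^4+dy^2=z^p$}

Here we prove Theorem \ref{unif}. In a non-trivial primitive solution of (\ref{eq}) with $n\ge3$ we have $(x,z)=1$, because $d$ is square-free. If $z$ is even, then $x$ and $y$ are odd and $d\equiv7\pmod8$. So the last assertion of the theorem follows from the one before it.

We first fix some notation, which will also serve in the next section. For odd $n=2m+1\ge3$ let $F=\Q(\zeta_n)^+$, and for $1\le j\le m$ put
$$
\eta_j=\zeta_n^j+\zeta_n^{-j},\qquad \lambda_j=\frac1{2+\eta_j},\qquad
\tau_j=\tan^2\frac{\pi j}{n}=\frac{2-\eta_j}{2+\eta_j}=4\lambda_j-1,
$$
where $\zeta_n=e^{2\pi i/n}$. The element $2+\eta_j$ is the square of a unit of $F$. The elements $2-\eta_j$ and $\eta_j-\eta_k$, for $j\ne k$, are units outside $n$. When $n=p$ is prime, each of them generates the unique prime $\pp$ above $p$.

If $n$ is a prime power and $\Q(\zeta_n)$ has odd class number, then $F$ has odd narrow class number. Indeed, $\Q(\zeta_n)/F$ ramifies at a finite prime, so a quadratic extension of $F$ unramified at all finite primes would give an unramified quadratic extension of $\Q(\zeta_n)$. Therefore Section 2 applies to $F$ for the primes of Theorem \ref{unif}, and also for $n=3,5,7,9$.

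\begin{lem}\label{fact}
Let $(x,y,z)$ be a non-trivial primitive solution of (\ref{eq}) with $n\ge 3$ and $z$ odd. Suppose that $d=3$ and $n$ is odd, or that $n\ge5$ is a prime not dividing the class number of $K=\Q(\sqrt{-d})$. Then $x^2+y\sqrt{-d}=(u+v\sqrt{-d})^n$, with $u,v$ non-zero integers and $(u,dv)=1$. Writing $D=dv^2$, we have $z=u^2+D$ and
\begin{equation}\label{xi}
x^2=u\,\xi_1\cdots\xi_m,\qquad \xi_j=u^2-D\tau_j=z-4D\lambda_j .
\end{equation}
The factors are pairwise coprime outside $n$. In particular, $\xi_j$ has even valuation at every prime of $F$ not dividing $n$.
\end{lem}

\begin{pf}
The elements $x^2\pm y\sqrt{-d}$ are coprime, so $x^2+y\sqrt{-d}=\omega\alpha^n$ with $\alpha\in\OO_K$ and $\omega$ a unit. If $d\equiv3\pmod4$, then $\Z[\sqrt{-d}]=\Z+2\OO_K$, the left side is $1$ modulo $2\OO_K$, and $(\OO_K/2\OO_K)^*$ has order $1$ or $3$. For a prime $n\ge5$ we can absorb $\omega$ into $\alpha$, and it follows that $\alpha\in\Z[\sqrt{-d}]$. For $d=3$ we multiply $\alpha$ by a cube root of unity to get $\alpha\equiv1\pmod2$. Then $\omega=\pm1$, and it can again be absorbed.

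Taking real parts gives (\ref{xi}). Since $u\mid x^2$ and $(x,z)=1$, we get $(u,D)=1$. The $\xi_j$ are odd. An odd prime not dividing $n$ that divided two of the factors would divide both $u$ and $D$.
\end{pf}

\noindent{\it Proof of Theorem \ref{unif}:} Suppose that there is a solution with $z$ odd, and apply Lemma \ref{fact}. Exactly one of $D$ and $u$ is even. Define
$$
\begin{array}{llll}
T=D/z,& a_j=\lambda_j,& w_j=\xi_j/z,&\text{if $D$ is even,}\\[2pt]
T=u^2/z,& a_j=1/(2-\eta_j),& w_j=-\xi_j/(z\tau_j),&\text{if $u$ is even.}
\end{array}
$$
In both cases $T$ is a non-zero rational number with $\ord_2T\ge1$, and
$$
w_j=1-4Ta_j,\qquad a_j\equiv\eta_j^{-1}\pmod 2 .
$$
The differences $a_j-a_k$ all generate $\pp$ in the first case, and $\pp^{-1}$ in the second. The $w_j$ are conjugate, so they have the same valuation at $\pp$. By Lemma \ref{fact}, $w_j/w_k$ therefore has even valuation everywhere. It is $1$ modulo $8$, so it is a square by (\ref{sq}).

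By Lemma \ref{trace} below there are four distinct indices, which we rename $1,2,3,4$, such that
\begin{equation}\label{tr}
\Tr\big((a_1-a_2)(a_3-a_4)\big)=1 .
\end{equation}
Write $w_j=w_1s_j^2$ with $s_j\in F$ and $s_j\equiv1\pmod4$, and put
$$
(X_1,X_2,X_3)=\frac{w_1^2}{16T^2}\Big((s_1s_2+s_3s_4)^2,\ (s_1s_3+s_2s_4)^2,\ (s_1s_4+s_2s_3)^2\Big).
$$
This is a triple of depth $1+\ord_2T\ge2$. The identity
$$
(s_1s_2+s_3s_4)^2-(s_1s_3+s_2s_4)^2=(s_1^2-s_4^2)(s_2^2-s_3^2)
$$
and its permutations give
$$
c_{12}=(a_1-a_4)(a_2-a_3),\quad c_{13}=(a_1-a_3)(a_2-a_4),\quad c_{23}=(a_1-a_2)(a_3-a_4).
$$
These three elements generate the same ideal, $\pp^2$ or $\pp^{-2}$.

Take any triple of depth at least $1$ with these differences. Its entries have even valuation at all odd primes by Lemma \ref{odd}(a), and they are primary by (\ref{class}). So they are squares. We may thus apply Lemma \ref{half} until we reach a triple of depth $1$, whose entries are still squares. But then (\ref{class}) gives $X_1\sim1+4b$ with $b\equiv c_{23}\pmod2$. By (\ref{tr}) this is not a square even in $\widehat F$, a contradiction. \hfill$\square$

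\section{The equation $x^4+3y^2=z^n$}

We now prove Theorem \ref{main}. Every integer $n\ge4$ is divisible by $4$, $6$, $9$ or a prime $p\ge5$, so it is enough to treat those exponents. Theorem \ref{unif} covers $11$ and $13$. Throughout, $(x,y,z)$ is a non-trivial primitive solution, so that $z$ is prime to $6$. We keep the notation of Section 3, with $d=3$, and begin by sharpening Lemma \ref{fact}.

\begin{lem}\label{par}
Let $n\in\{3,5,7\}$. Let $u,v$ be non-zero integers of opposite parity with $(u,3v)=1$, such that the real part of $(u+v\sqrt{-3})^n$ is a non-zero square. Then $u$ is an odd square prime to $n$, $4\mid v$, and each $\xi_j=u^2-3v^2\tau_j$ is a square in $F$.
\end{lem}

\begin{pf}
The real part is $uR$, where
$$
R=\xi_1\cdots\xi_m=u^{n-1}-3\binom n2u^{n-3}v^2+\dots+n(-3v^2)^m
$$
is odd and congruent to $1$ modulo $3$. If $n\nmid u$, then $(u,R)=1$ and $R$ is a square. If $n\mid u$, then $n\ne3$ and $n$ divides $R$ exactly once. In that case $R$ is $-5$ times a square for $n=5$, and $7$ times a square for $n=7$. So the possible residues of $R$ modulo $8$ are $\{1\}$, $\{1,3\}$, $\{1,7\}$ for $n=3,5,7$ respectively.

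If $u$ were even, then $4\mid u$, and $R\equiv n(-3)^m\equiv7,5,3\pmod8$ respectively. This is impossible. Hence $u$ is odd, $v$ is even and $R\equiv1\pmod4$. It follows that $n\nmid u$ and that $R$ and $u$ are squares. Each $\xi_j$ is now $1$ modulo $4$ and has even valuations, so it is a square.

For $n=3,7$, the congruence $1\equiv R\equiv1-3\binom n2v^2\pmod8$ gives $4\mid v$. For $n=5$ we have $\tau_1=5-2\sqrt5$. A square root of $\xi_1$ is $1$ modulo $2$, so it has the form $a+b\sqrt5$ with $a,b\in\Z$. Comparing coefficients gives
$$
ab=3v^2,\qquad u^2=a^2+5ab+5b^2 .
$$
Thus $(a,b)=1$ and $3\nmid a$. Up to a common sign, $a=a_0^2$ and $b=3b_0^2$, so that $v=\pm a_0b_0$ and $u^2=a_0^4+15a_0^2b_0^2+45b_0^4$. If $v\equiv2\pmod4$, the right side is $13$ or $9$ modulo $16$. But the left side is an odd fourth power.
\end{pf}

\noindent{\bf Case} (i){\bf: $n=4$.}

\smallskip\noindent
The point $(3z^2/x^2,\,9yz/x^3)$ lies on $Y^2=X^3-9X$ and has $Y\ne0$. This contradicts the classical fact that $3$ is not a congruent number.

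\medskip\noindent{\bf Case} (ii){\bf: $n=6$ or $n=9$.}

\smallskip\noindent
For $n=6$, apply Lemmas \ref{fact} and \ref{par} to $(x,y,z^2)$ with exponent $3$, and put $F=\Q$, $\tau=-1$. For $n=9$, apply Lemma \ref{fact} and put $F=\Q(\zeta_9)^+$, $\tau=\tau_1$. In the latter case, Lemma \ref{par} with exponent $3$, applied to $(u+v\sqrt{-3})^3$, shows that the real part of this number is a square. So that lemma, again with exponent $3$, also applies to $u,v$.

In both cases $u$ is odd, $4\mid v$, and $u^2-9v^2$ is a square. Also $u^2-3\tau v^2$ is a square in $F$. For $n=6$ it is $z^2$. For $n=9$ it is prime to $3$ and congruent to $1$ modulo $4$, and we use Lemma \ref{fact} and (\ref{sq}). Therefore
$$
(X_1,X_2,X_3)=v^{-2}\,(u^2,\ u^2-9v^2,\ u^2-3\tau v^2)
$$
is a triple of depth $\ord_2v\ge2$. Its differences $c_{12}=9$, $c_{13}=3\tau$ and $c_{23}=3\tau-9$ are units outside $6$.

The field $F$ has odd degree and is totally ramified at $3$; let $\pp$ be the prime above $3$. The element $-3$ is primary, has odd valuation at $\pp$, and is not a square in $\widehat F$. By (\ref{sq}), (\ref{class}) and Lemma \ref{odd}(a), in any triple of depth $e\ge1$ with these differences each entry satisfies $X_i\sim1$ or $X_i\sim-3$. If $e\ge2$ the entries are squares in $\widehat F$, and hence in $F$. So Lemma \ref{half} leads to a triple of depth $1$. There $X_3\sim1+4b$ with $b\equiv1\pmod2$, which forces $X_3\sim-3$.

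For $n=6$ this is absurd, because $X_3$ is the largest entry. For $n=9$, both $c_{13}=3\tau_1$ and $c_{23}=-12(\eta_1+1)\lambda_1$ have valuation $4$ at $\pp$. Then $\ord_\pp X_3$ is even by Lemma \ref{odd}(a), again a contradiction.

\medskip\noindent{\bf Case} (iii){\bf: $n=p=5$ or $7$.}

\smallskip\noindent
Here we also use that $u$ is a square. Both $2$ and $3$ are inert in $F$, and $-2$ is not a square modulo $p$. Put
$$
\eta=\eta_1,\qquad \ep=\eta+1,\qquad \varpi=(2-\eta)/\eta,\qquad t=1+2/\eta .
$$
Then $\eta$ and $\ep$ are units, $\eta\equiv2\pmod\pp$, and $\varpi$ is a generator of $\pp$ congruent to $1$ modulo $2$. Moreover $\tau_2=t^2\tau_1$ and $t^2-1=4\ep/\eta^2$. The elements $-3$ and $-\tau_1$ are primary. So, by (\ref{sq}), a primary element with even valuation outside $3\pp$ is a square times one of
\begin{equation}\label{four}
1,\qquad 3\tau_1,\qquad -3,\qquad -\tau_1 .
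\end{equation}
The first two are totally positive and the last two are totally negative. The element $3\tau_1$ is not a square in $\widehat F$, since its norm, $45$ or $189$, is $5$ modulo $8$.

\smallskip
{\it Construction of a triple.} By Lemmas \ref{fact} and \ref{par} we can write $\xi_1=s_1^2$ with $s_1\equiv u\equiv1\pmod8$. Let $s_2$ be the conjugate of $s_1$ under $\eta_1\mapsto\eta_2$, so that $\xi_2=s_2^2$. Modulo each of $8$, $3$ and $\pp$ we have $s_1\equiv\pm u$, and hence $s_2\equiv s_1$. Since $s_1^2-s_2^2=3v^2(\tau_2-\tau_1)$ is divisible by $64$, the element $\delta=(s_1-s_2)/2$ is divisible by $16$. Set
$$
M=\frac{ts_1-s_2}{t-1}=s_1+\eta\delta,\qquad N=\frac{ts_1+s_2}{t+1}=s_1-\frac{\eta\delta}{\ep}.
$$
These lie in $\OO$, are $1$ modulo $8$, and satisfy
\begin{equation}\label{MN}
MN=u^2,\qquad M-N=\frac{\eta(\eta+2)}{\ep}\,\delta,\qquad \ep^2N-M=\eta(\eta+2)\,\frac{s_1+s_2}2 .
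\end{equation}
A common prime factor of $M$ and $N$ would divide $\delta$, and so both $s_1$ and $s_2$. Thus $M$ and $N$ are coprime, and their product is a fourth power. Using (\ref{sq}) twice, we get $M=\mu^2$ and $N=\nu^2$, where $\mu\equiv\nu\equiv1\pmod4$ and $\mu,\nu$ are themselves squares. As $M\equiv N\pmod{16}$, we have $\mu\equiv\nu\pmod8$. So the elements
$$
g=\frac{\mu+\nu}2,\qquad w=\frac{\ep\nu+\mu}{\eta+2},\qquad w'=\frac{\ep\nu-\mu}{\eta}
$$
of $\OO$ are $1$ modulo $4$. From (\ref{MN}),
\begin{equation}\label{prod}
ww'=\frac{s_1+s_2}2,\qquad 2gww'(\mu-\nu)=3\varpi v^2 .
\end{equation}
Since $\ep$ and $\ep\pm1$ are units, the four factors $g,w,w',\mu-\nu$ are pairwise coprime. The first identity shows that $w$ and $w'$ are prime to $3\pp$, and the second then shows that they are squares.

If $\pp$ divided $g$, we would have $w'\equiv-2\mu\pmod\pp$, making $-2$ a square modulo $p$. So $g$ is prime to $\pp$. It is totally positive, and its class is among those in (\ref{four}). Hence $g$ is a square too. By (\ref{prod}), $\mu-\nu=6\varpi h^2$, where $h\in F$ and $h^2=v^2/(4gww')$. Therefore
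$$
(X_1,X_2,X_3)=h^{-2}(\mu,\nu,w)
$$
is a triple of depth $\ord_2v-1\ge1$, with differences
$$
c_{12}=6\varpi,\qquad c_{32}=\frac{6\varpi}{\eta+2},\qquad c_{13}=\frac{6\varpi\ep}{\eta+2}.
$$

\smallskip
{\it The descent.} In any triple with these differences, the entries have even valuation at the odd primes outside $3\pp$. The element $\eta$ has conjugates of both signs, and $\varpi$ has the sign of $\eta$. At a real place where $\eta>0$ the largest entry is $X_1$. At a real place where $\eta<0$ it is $X_2$. So
\begin{equation}\label{sign}
X_1>0\ \text{ where }\eta>0,\qquad X_2>0\ \text{ where }\eta<0 .
\end{equation}
If the depth is at least $1$, the entries are squares in $\widehat F$ by (\ref{class}). Then (\ref{four}) and (\ref{sign}) show that $X_1$ and $X_2$, and hence $X_3$, are squares in $F$. So Lemma \ref{half} leads to a triple of depth $0$.

For this triple, $X_3/X_2\equiv1+2/\eta$ and $X_1/X_2\equiv-1$ modulo $4$. As $1+2/\eta\sim\eta$, it follows that $X_1/\eta$ and $-X_3$ are primary, and hence so is $-X_2/\eta$. Using (\ref{four}), (\ref{sign}) and $\tau_1\eta\sim\varpi$, we obtain
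$$
X_1\sim\eta\ \text{ or }\ 3\varpi,\qquad\qquad X_2\sim-\eta\ \text{ or }\ -3\varpi .
$$
Let $\qq=\pp$ if $p=5$, and $\qq=3\OO$ if $p=7$. The residue field has $5$ or $27$ elements, so $2$ is not a square in $F_\qq$. Lemma \ref{odd}(b) applies at both $\qq$ and $\pp$, and it rules out every possibility.
\begin{itemize}
\item Suppose $X_2\sim-3\varpi$. Then $X_2/c_{21}$ or $X_2/c_{23}$ is a square in $F_\qq$. But both are $2$ times a square.
\item Suppose $X_2\sim-\eta$ and $X_1\sim3\varpi$. Then $X_1/c_{12}$ is a square in $F_\qq$. But it is $2$ times a square.
\item Suppose $X_2\sim-\eta$ and $X_1\sim\eta$. Then all the entries are squares in $F_\pp$. But $-\eta\equiv-2\pmod\pp$.
\end{itemize}

\noindent{\bf Case} (iv){\bf: $n=p\ge17$ is prime.}

\smallskip\noindent
Following \cite{dj}, consider the $\Q$-curve of degree $2$
$$
E:\quad Y^2=X^3+4xX^2+2(x^2+y\sqrt{-3})X .
$$
It has multiplicative reduction at the primes dividing $z$. Since $z>1$ is prime to $6$, there is such a prime not dividing $6$. Let $E'$ be the twist of $E$ by $2+\sqrt6$ over $L=\Q(\sqrt{-3},\sqrt6)$, and let $W$ be its Weil restriction to $\Q$. Let $\psi$ be the quadratic character of $\Q(\sqrt6)$. We quote two results.

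\begin{thm}\label{DJ} {\rm (Dieulefait and Jim\'enez Urroz \cite[Section 3]{dj})}
The variety $W$ is of ${\rm GL}_2$-type with field $\Q(i,\sqrt2)$. Let $\rho$ be its two-dimensional representation at a prime above $p>13$, with traces of Frobenius $a_q$. Then $\det\rho$ is $\psi$ times the cyclotomic character. Also $a_5=k\sqrt2$ with $k\in\Z$, $|k|\le3$, and if $7\nmid z$ then $a_7=li$ with $l\in\Z$, $|l|\le5$.

The reduction $\bar\rho$ is irreducible. It arises from a newform $f=\sum c_jq^j$ of weight $2$, character $\psi$ and level $24$, $96$, $192$ or $384$. If $f$ does not have complex multiplication, then $c_5^2=12$ or $c_7^2\in\{-24,-8\}$.
\end{thm}

\begin{thm}\label{EK} {\rm (Ellenberg, Koutsianas)}
Let $p>13$ be prime. Suppose that a $\Q$-curve of degree $2$ over $\Q(\sqrt{-3})$ has multiplicative reduction at a prime not dividing $6$. Then the image of its projective mod $p$ representation of ${\rm Gal}(\overline\Q/\Q)$ is not contained in the normalizer of a Cartan subgroup.
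\end{thm}

The split case of Theorem \ref{EK} is \cite[Proposition 3.4]{el}. The proof of \cite[Proposition 3.6]{el} gives the non-split case whenever some newform $f_0\in S_2(\Gamma_0(p^2))$ satisfies $w_pf_0=f_0$ and $L(f_0\otimes\chi_{-3},1)\ne0$. Such a form exists for every $p\ge11$ by \cite[Proposition 5.4]{ko}.

If $f$ had complex multiplication, the projective image of $\bar\rho$ would lie in the normalizer of a Cartan subgroup. Theorem \ref{EK} excludes this. If $c_5^2=12$, then $p$ divides $12-2k^2\in\{12,10,4,-6\}$, which is impossible. Hence $c_7^2\in\{-24,-8\}$. Note that $\psi(7)=-1$.

Suppose $7\nmid z$. The trace of $\rho({\rm Frob}_7^2)$ is $14-l^2$. It is also the trace of Frobenius of $E'$ at a prime of $L$ of norm $49$, which is even because $E'$ has a point of order $2$. So $l\in\{0,\pm2,\pm4\}$. Then $p$ divides $c_7^2+l^2\in\{-24,-20,-8,-4,8\}$, which is impossible.

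Suppose $7\mid z$. By multiplicative reduction, the eigenvalues of $\bar\rho({\rm Frob}_7)$ have the form $\beta,7\beta$. The determinant gives $\beta^2=-1$, so $c_7^2\equiv-64\pmod p$. Then $p$ divides $40$ or $56$, which is again impossible. This completes the proof of Theorem \ref{main}. \hfill$\square$

\section{A non-vanishing trace}

It remains to justify the choice of indices in (\ref{tr}). Let $p=2m+1$ be as in Theorem \ref{unif}. We regard the indices as elements of $G=(\Z/p\Z)^*/\{\pm1\}$, a cyclic group of order $m\ge5$ generated by $2$. Let $\kappa=\OO/2\OO$, and let $\ell_j\in\kappa$ be the common residue of $\lambda_j$ and $\eta_j^{-1}$. Thus $\ell_{2j}=\ell_j^2$.

\begin{lem}\label{trace}
There are distinct $i,j,k,l\in G$ with $\Tr\big((\ell_i+\ell_j)(\ell_k+\ell_l)\big)=1$.
\end{lem}

\begin{pf}
Let $V\subset\kappa$ be the $\mathbb F_2$-span of the sums $\ell_i+\ell_j$. It is spanned by the conjugates of $\gamma=\ell_1+\ell_2$. We first show that $\dim V\ge m-2$.

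Since $2$ generates $G$, the cyclotomic units of $F$ are generated by $-1$ and the $\eta_j$. Their index in $\OO^*$ is the class number of $F$ \cite[Theorem 8.2]{wa}, which is odd. So $-1$ and the $\eta_j$ span $\OO^*/\OO^{*2}$, a space of dimension $m$. Now $-1=1-2\cdot1$ and $\eta_j\sim1-2\lambda_j$. A linear relation among $1$ and the $\ell_j$ makes the corresponding product of $-1$ and the $\eta_j$ primary, and hence a square. So $1$ and the $\ell_j$ span a space of dimension at least $m$. This space is $V+\mathbb F_2+\mathbb F_2\ell_1$, and the claim follows.

As $m-2>m/2$ and the trace form is non-degenerate, $V$ is not totally isotropic. We now suppose that the lemma is false, and show that $V$ is totally isotropic.

For $r\in\Z/m\Z$ put $b_r=\Tr(\ell_1\ell_{2^r})$. Then $b_{-r}=b_r$, and $\Tr(\ell_i\ell_j)=b_r$ whenever $j/i=2^r$. Also $b_0=\Tr\ell_1$, and
\begin{equation}\label{gam}
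\Tr\big(\gamma\cdot\gamma^{2^r}\big)=b_{r-1}+b_{r+1}.
\end{equation}
By assumption this vanishes for $2\le r\le m-2$. Hence, for $1\le r\le m-1$, the value $b_r$ depends only on the parity of $r$. The expression (\ref{gam}) also vanishes for $r=0$, and it equals $b_0+b_2$ for $r=\pm1$. So it suffices to prove that $b_0=b_2$.

Let $\eta$ be the residue of $\eta_1$. Then
$$
\ell_1=\eta^{-1},\qquad \ell_2=\eta^{-2},\qquad \ell_3=\eta^{-1}(\eta+1)^{-2},\qquad \ell_4=\eta^{-4},
$$
from which we get the identities
$$
(\ell_1+\ell_3)(\ell_2+\ell_4)=\ell_1\ell_2,\qquad
\ell_2\ell_3=\ell_1\ell_2+\ell_1+\frac1{\eta+1}+\frac1{(\eta+1)^2}.
$$
The indices $1,2,3,4$ are distinct, so the first identity gives $b_1=0$. The second then gives $\Tr(\ell_2\ell_3)=b_0$. Thus $b_0$ equals $b_1=0$ or $b_2$.

If $b_0\ne b_2$, we must therefore have $b_0=0$ and $b_2=1$. Then $m$ is even, since otherwise $b_2=b_{m-1}=b_1$. It follows that $2^m\equiv-1\pmod p$, as $2^m\equiv1$ would give $2^{m/2}\equiv\pm1$. So $\kappa$ contains no primitive $p$-th root of unity, and $Y^2+\eta Y+1$ has no root in $\kappa$. This says that $b_0=\Tr(\eta^{-2})=1$, a contradiction. Hence $b_0=b_2$, as required.
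\end{pf}

\end{document}
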